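\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A short proof of Schr\"oder's theorem on minimal rays]{A short proof of Schr\"oder's theorem \\ on minimal rays in surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lift a Finsler metric from a closed, orientable surface of genus greater than one to the Poincar\'e disc. J. P. Schr\"oder showed that two minimal rays with the same endpoint on the unit circle come arbitrarily close to each other, unless this endpoint is fixed by a non-trivial deck transformation. We give a short proof, which rests on the Morse Lemma, plane topology and the fact that minimizing curves have no corners. It also shows that, up to deck transformations, only finitely many points of the circle are endpoints of two rays that keep a prescribed positive distance.
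\end{abstract}

\maketitle

\section{Introduction and main results}

Throughout, $M=X/\Gamma$ is a closed, orientable surface of genus $>1$. Here $X\subset\C$ is the open unit disc with its metric $g$ of curvature $-1$ and distance $d_g$. The deck group $\Gamma$ consists of $g$-isometries and acts also on the closed disc $\overline X=X\cup S^1$. By $\Fix(\Gamma)$ we denote the set of points of $S^1$ whose stabilizer in $\Gamma$ is non-trivial.

Let $F$ be a $\Gamma$-invariant Finsler metric on $X$, not necessarily reversible, with distance $d_F$. For a vector $v$ in $SX=\{F=1\}$, the $F$-geodesic with initial velocity $v$ is called $c_v:\R\to X$. A \emph{ray} is an $F$-geodesic $c:[0,\infty)\to X$ with
\[ d_F(c(s),c(t))=t-s \qquad \text{for all } 0\le s\le t. \]
The study of rays begins with the following classical result.

\begin{thm}[Morse Lemma \cite{morse}]\label{morse}
There is a constant $D=D(F,g)$ such that every ray $c$ converges to a point $c(\infty)\in S^1$ and has $d_g$-Hausdorff distance at most $D$ from the $g$-geodesic half-line joining $c(0)$ to $c(\infty)$.
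\end{thm}

The extension to Finsler metrics is due to E. M. Zaustinsky \cite{zaustinsky}. In the form stated, the theorem is a special case of the stability of quasi-geodesics, cf.\ III.H.1.7 and III.H.3.1 in \cite{BH}. We call $c(\infty)$ the \emph{endpoint} of $c$ and put
\[ \RR_+(\xi):=\{v\in SX : c_v|_{[0,\infty)} \text{ is a ray with endpoint } \xi\}. \]

H. M. Morse \cite{morse} described $\RR_+(\xi)$ for $\xi\in\Fix(\Gamma)$. On the 2-torus, G. A. Hedlund \cite{hedlund} did the same for rational directions, and V. Bangert \cite{bangert} treated the irrational ones. The remaining directions in higher genus are covered by the theorem of J. P. Schr\"oder that we reprove here.

\begin{mainthm}[Schr\"oder, Main Theorem 1.3 in \cite{part2}]\label{main}
Let $\xi\in S^1-\Fix(\Gamma)$. Then any $v,w\in\RR_+(\xi)$ satisfy
\[ \liminf_{t\to\infty} d_g(c_v(\R),c_w(t))=0. \]
\end{mainthm}

We deduce it in a few lines from a statement in which fixed points do not appear.

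\begin{defn}
A \emph{pair} $(c,c')$ consists of two rays with the same endpoint. Its \emph{gap} is
\[ d_g(c,c'):=\inf\{d_g(c(s),c'(t)) : s,t\ge0\}. \]
An \emph{$\e$-pair} is a pair with gap at least $\e$. A pair \emph{starts in} $K\subset X$ if $c(0),c'(0)\in K$.
\end{defn}

\begin{thm}\label{finite}
Let $\e>0$ and let $K\subset X$ be compact. Then the $\e$-pairs starting in $K$ have only finitely many different endpoints.
\end{thm}

The idea is as follows. Among the $\e$-pairs that end at an accumulation point of such endpoints, take one of almost maximal gap. Other $\e$-pairs follow it for a long time and then leave it to one side. They can cross it far out only at a small angle (Lemma \ref{tangent}). So the two pairs run side by side for a long time, and in the limit their gaps add up, which is too much.

We record two consequences. The first is Corollary 1.5 in \cite{part2}.

\begin{cor}\label{no crossing}
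Let $(c,c')$ be a pair with endpoint outside $\Fix(\Gamma)$. If $c'(0)=c(t_0)$ for some $t_0>0$, then $c'$ is the subray $c(t_0+\cdot)$ of $c$.
\end{cor}

\begin{cor}\label{orbits}
For each $\e>0$, the endpoints of all $\e$-pairs form finitely many $\Gamma$-orbits, and these lie in $\Fix(\Gamma)$.
\end{cor}

Two remarks relate the argument to earlier work.

\begin{remark}
The proof in \cite{part2} builds on \cite{part1}. It passes to a minimal set of the hyperbolic geodesic flow and uses separate lemmata for one-sided and for periodic approximation. It then constructs a ray crossing one of Morse's bounding geodesics, and excludes this ray by means of recurrent horofunctions and recurrent minimal geodesics, the latter obtained from Zorn's Lemma. We need none of these tools, and periodic limits require no special treatment.

Two ingredients are shared with \cite{part2}. One is the measurement of a direction by the distance between its rays. The other is to move intersection points back into a compact set, as in Lemma 3.8 there. The shortcut is the observation that the resulting limit geodesics cannot cross at all. This follows from the monotonicity by which Busemann functions are defined, a relative of which is Lemma 3.11 in \cite{part2}. Our comparison refers to the arXiv versions; we have not consulted the later journal article \cite{journal}.
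\end{remark}

\begin{remark}
For Riemannian metrics of non-positive curvature, F. Rodriguez Hertz \cite{hertz} proved that flat strips are periodic and fall into finitely many homotopy classes. The strategy of widening an almost widest flat strip by a second one is due to J. Cao and F. Xavier \cite{CX}; see the account by Y. Coud\`ene and B. Schapira in Section 3 of \cite{CS}. Closest to the scheme used below is the version for a sequence of flat strips given by D. Constantine at the end of Section 2 of \cite{constantine}. Related arguments appear in \cite{WLW} for surfaces without focal points, and in \cite{wu} for surfaces without conjugate points and with bounded asymptote. In the flat case, the widening is a matter of euclidean trigonometry. Lemma \ref{tangent} takes its place for an arbitrary Finsler metric.
\end{remark}

{\bf Structure of this paper.} Section \ref{basics} contains three elementary lemmata on rays. Theorem \ref{finite} and Main Theorem \ref{main} are proved in Section \ref{proof}, and the corollaries in Subsection \ref{corollaries}. No result of \cite{part1} or \cite{part2} is used.

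\section{Basics on rays}\label{basics}

As $M$ is compact, there is $\lambda\ge1$ with
\[ \lambda^{-1}d_g\le d_F\le\lambda\, d_g. \]
From Finsler geometry \cite{BCS} we use two facts: geodesics depend continuously on their initial velocities, and a broken geodesic that minimizes the length between its endpoints has no corner.

We often identify a ray with its image in $X$. Rays $c_k$ \emph{converge} to $c$ if $\dot c_k(0)\to\dot c(0)$. Their extensions to complete geodesics, denoted by the same letters, then converge locally uniformly on $\R$.

\subsection{Endpoints of rays}

The first lemma collects standard consequences of the Morse Lemma.

\begin{lemma}\label{compact}
\begin{enumerate}[(a)]
\item Every pair $(c,c')$ has gap at most $2D$. If $d_g(c(0),c'(0))\le r$, then $d_g(c(t),c'(t))\le C$ for all $t\ge0$, where $C$ depends only on $r,D,\lambda$.
\item A sequence of rays starting in a compact set has a subsequence converging to a ray. If rays $c_k$ converge to $c$ and $t_k\to\infty$, then both $c_k(\infty)$ and $c_k(t_k)$ converge to $c(\infty)$.
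\end{enumerate}
In particular, a limit of $\e$-pairs is an $\e$-pair.
\end{lemma}

\begin{proof}
(a) The $g$-half-lines from $c(0)$ and $c'(0)$ to the common endpoint come arbitrarily close to each other and have Hausdorff distance at most $r$. By Theorem \ref{morse}, the gap is at most $2D$, and each $c(t)$ lies within $\rho:=r+2D$ of some $c'(s)$. The triangle inequality for $d_F$ gives $|s-t|\le\lambda(r+\rho)$, so we can take $C=\rho+\lambda^2(r+\rho)$.

(b) The initial velocities lie in a compact subset of $SX$, and being a ray is a closed condition. For the second claim we may assume $c_k(\infty)\to\zeta\in S^1$. The $g$-half-lines $\gamma_k$ from $c_k(0)$ to $c_k(\infty)$ converge to the one from $c(0)$ to $\zeta$. The ray $c$ stays within $D$ of this limit, so $c(\infty)=\zeta$. Finally, $c_k(t_k)$ lies within $D$ of a point $\gamma_k(u_k)$ with $u_k\to\infty$, and hence tends to $\zeta$.
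\end{proof}

\subsection{The two sides of a ray}

Let $c$ be a ray with endpoint $\eta$. Prolong $c\cup\{\eta\}$ backwards, in any way, to a \emph{cross-cut}: a simple arc in $\overline X$ that meets $S^1$ exactly in its two ends. By the Jordan--Schoenflies theorem, a homeomorphism of $\overline X$ takes the cross-cut to a diameter. Its complement in $\overline X$ therefore has two relatively open components, the \emph{left side} $L(c)$ and the \emph{right side} $R(c)$. The closure of either side is the complement of the other.

A statement holds \emph{near $\eta$} if it holds within a sufficiently small neighborhood of $\eta$ in $\overline X$. Near $\eta$, the cross-cut coincides with $c\cup\{\eta\}$, and the arcs $L(c)\cap S^1$ and $R(c)\cap S^1$ do not depend on $c$.

\begin{lemma}\label{sides}
Let $(c,c')$ be a pair with endpoint $\eta$.
\begin{enumerate}[(a)]
\item If $c'$ avoids $L(c)$ near $\eta$, then $R(c')\subset R(c)$ near $\eta$.
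\item If the two rays are disjoint, they can be named in such a way that $c\subset L(c')$ and $c'\subset R(c)$ near $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are arbitrarily small open neighborhoods $U$ of $\eta$ for which $L(c)\cap U$ is connected. For small $U$, this set misses the cross-cut of $c'$ and shares points of $S^1$ with $L(c')$, so it lies in $L(c')$. Now take closures and complements in $U$.

(b) A tail of $c'$ lies in one side of $c$. If this side is $R(c)$, then by (a) the ray $c$ avoids $R(c')$ near $\eta$, and so $c\subset L(c')$ near $\eta$. The other case is the mirror image.
\end{proof}

\subsection{Intersections near infinity}

Rays that start in a bounded region and meet a fixed ray far out are almost tangent to it. We state this in the form in which it will be used.

\begin{lemma}[tangency]\label{tangent}
Let $b$ be a ray and let $a_k$ be a convergent sequence of rays with $a_k(T_k)=b(S_k)$, where $S_k,T_k\to\infty$. Suppose that for some $\tau_k\in\Gamma$
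\[ \tau_ka_k(T_k+\cdot)\to\hat a, \qquad \tau_kb(S_k+\cdot)\to\hat b. \]
Then $\hat a=\hat b$.
\end{lemma}

\begin{proof}
Let $p=\lim a_k(0)$. By the triangle inequality, the function $s\mapsto d_F(p,b(s))-s$ is non-increasing and bounded below by $-d_F(b(0),p)$. Hence it converges, and
\[ d_F(p,b(S_k+1))-d_F(p,b(S_k))\to1. \]
Replacing $p$ by $a_k(0)$ changes both terms by $o(1)$, and $d_F(a_k(0),b(S_k))=T_k$. Therefore
\begin{align*}
T_k+1+o(1) &= d_F(a_k(0),b(S_k+1)) \\
&\le T_k-1+d_F(a_k(T_k-1),b(S_k+1)).
\end{align*}
Applying $\tau_k$ and passing to the limit gives $d_F(\hat a(-1),\hat b(1))\ge2$. So the curve of length $2$ formed by $\hat a|_{[-1,0]}$ and $\hat b|_{[0,1]}$ is minimizing. It has no corner at $\hat a(0)=\hat b(0)$, that is, $\hat a=\hat b$.
\end{proof}

\section{The proof of the Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Fix $\e>0$. Let $E$ be the set of all $\eta\in S^1$ for which there is a sequence of $\e$-pairs $(a_k,a_k')$, all starting in one compact set, whose endpoints $\xi_k$ satisfy
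\begin{equation}\label{accumulate}
\xi_k\to\eta, \qquad \xi_k\ne\eta.
\end{equation}
The compact set may depend on $\eta$. Since $S^1$ is compact, it suffices to show that $E$ is empty.

Assume that it is not. By Lemma \ref{compact}, there are $\e$-pairs with endpoint in $E$, and the supremum $W$ of their gaps is finite. Choose an $\e$-pair $(b,b')$ with endpoint $\eta\in E$ and gap
\[ \beta:=d_g(b,b')>W-\e. \]
We will reach a contradiction by finding \emph{a pair with endpoint in $E$ and gap at least $\beta+\e$}.

Take $\e$-pairs $(a_k,a_k')$ as in \eqref{accumulate}. After passing to a subsequence, they converge to an $\e$-pair $(a,a')$ with endpoint $\eta$, and the $\xi_k$ approach $\eta$ from one side. By symmetry, let this be the right side. Using Lemma \ref{sides}(b), name $b,b'$ so that
\[ b'\subset L(b) \quad\text{near }\eta. \]
After dropping finitely many terms we have $\xi_k\in R(b)$ for all $k$. As $R(b)$ is open, there is a least $T_k\ge0$ with
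\begin{equation}\label{exit}
a_k(t),\,a_k'(t)\in R(b) \qquad\text{for all } t>T_k.
\end{equation}
Along a further subsequence, $T_k$ is either bounded or tends to infinity.

\medskip
\emph{Case 1: $T_k$ is bounded.} By \eqref{exit}, both $a$ and $a'$ avoid $L(b)$ near $\eta$. By Lemma \ref{sides}, we can name them so that
\[ a'\subset R(a)\subset R(b) \quad\text{near }\eta. \]
Let $x=b'(s)$ and $y=a'(t)$ with $s,t\ge s_0$. If $s_0$ is large, then all the $g$-segments $[x,y]$ lie in as small a neighborhood of $\eta$ as we wish. Since $x\in L(b)$ and $y\in R(b)$, the segment $[x,y]$ contains a point $z\in b$. Since $z\notin R(a)$ and $y\in R(a)$, the segment $[z,y]$ contains a point $z'\in a$. Thus
\[ d_g(x,y)\ge d_g(x,z)+d_g(z',y)\ge\beta+\e. \]
So $b'(s_0+\cdot)$ and $a'(s_0+\cdot)$ form the desired pair, with endpoint $\eta\in E$.

\medskip
\emph{Case 2: $T_k\to\infty$.} By the minimality of $T_k>0$, one of the points $a_k(T_k)$, $a_k'(T_k)$ lies on the cross-cut of $b$. Passing to a subsequence and renaming, we may assume that it is always the first. This point tends to $\eta$ by Lemma \ref{compact}(b), so for large $k$
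\[ a_k(T_k)=b(S_k), \qquad\text{where } S_k\to\infty. \]
Choose $\tau_k\in\Gamma$ that move these points into a fixed compact set. By Lemma \ref{compact}(a), the $\e$-pairs
\begin{equation}\label{moved}
\big(\tau_ka_k(T_k+\cdot),\,\tau_ka_k'(T_k+\cdot)\big), \qquad \big(\tau_kb(S_k+\cdot),\,\tau_kb'(S_k+\cdot)\big)
\end{equation}
all start in one compact set. Along a subsequence, they converge to pairs $(\hat a,\hat a')$ and $(\hat b,\hat b')$. Lemma \ref{tangent} gives $\hat a=\hat b$, so the four limit rays have the same endpoint
\[ \hat\eta=\lim\tau_k\xi_k=\lim\tau_k\eta. \]
As $\tau_k\xi_k\ne\tau_k\eta$, for each $k$ at least one of the two pairs in \eqref{moved} has an endpoint different from $\hat\eta$. Hence $\hat\eta\in E$.

It remains to check that $(\hat b',\hat a')$ has gap at least $\beta+\e$. Fix $s,t\ge0$ and put
\[ x_k=b'(S_k+s), \qquad y_k=a_k'(T_k+t). \]
The $g$-segments $[x_k,y_k]$ stay within bounded distance of $b(S_k)$, so they converge to $\eta$ in $\overline X$. For large $k$ we have $x_k\in L(b)$, while $y_k\notin L(b)$ by \eqref{exit}. Hence $[x_k,y_k]$ contains a point $z_k=b(S_k+r_k)$ of the ray $b$, and $|r_k|\le\lambda\, d_g(z_k,b(S_k))$ is bounded.

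For large $k$, the point $z_k'=a_k(T_k+r_k)$ lies on the ray $a_k$, so $d_g(z_k',y_k)\ge\e$. Moreover $d_g(z_k,z_k')\to0$, because $\hat a=\hat b$ and $r_k$ is bounded. Therefore
\[ d_g(x_k,y_k)=d_g(x_k,z_k)+d_g(z_k,y_k)\ge\beta+\e-o(1). \]
Applying $\tau_k$ and letting $k\to\infty$, we obtain $d_g(\hat b'(s),\hat a'(t))\ge\beta+\e$, as required.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main}]
We show that for every $\e>0$
\begin{equation}\label{fixed}
\text{the endpoint $\xi$ of any $\e$-pair $(c,c')$ lies in $\Fix(\Gamma)$.}
\end{equation}
Choose $\tau_k\in\Gamma$ that move the points $c(k)$ into a fixed compact set. Infinitely many of the $\tau_k$ are distinct, since $c(k)$ leaves every compact set. By Lemma \ref{compact}(a), the $\e$-pairs $(\tau_kc(k+\cdot),\tau_kc'(k+\cdot))$ all start in one compact set. By Theorem \ref{finite}, their endpoints $\tau_k\xi$ take only finitely many values. So $\tau_k\xi=\tau_l\xi$ for some $\tau_k\ne\tau_l$, and $\tau_l^{-1}\tau_k\ne\id$ fixes $\xi$. This proves \eqref{fixed}.

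Now suppose that $v,w\in\RR_+(\xi)$ satisfy $\liminf_{t\to\infty}d_g(c_v(\R),c_w(t))>0$. For small $\e>0$ and large $T$, the rays $c_v|_{[0,\infty)}$ and $c_w(T+\cdot)$ form an $\e$-pair. Hence $\xi\in\Fix(\Gamma)$.
\end{proof}

\subsection{The proofs of the corollaries}\label{corollaries}

\begin{proof}[Proof of Corollary \ref{no crossing}]
We use Morse's classical argument of cutting a corner. If $\dot c'(0)\ne\dot c(t_0)$, then $d_F(c(0),c'(1))=t_0+1-\delta$ for some $\delta>0$. By \eqref{fixed}, any two tails of $c$ and $c'$ have gap zero. So there are $s_k,t_k\to\infty$ with $d_g(c(s_k),c'(t_k))\to0$, and
\begin{align*}
s_k&=d_F(c(0),c(s_k))\le t_0+t_k-\delta+o(1),\\
t_k&=d_F(c(t_0),c'(t_k))\le s_k-t_0+o(1).
\end{align*}
Adding the two lines gives $\delta\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{orbits}]
By Lemma \ref{compact}(a), we can shorten the rays of any $\e$-pair so that their initial points are at most $2D+1$ apart. A $\Gamma$-translate of the shortened pair then starts in a compact set that does not depend on the pair. The claim follows from Theorem \ref{finite} and \eqref{fixed}.
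\end{proof}

\begin{thebibliography}{WLW18}

\bibitem[Ban88]{bangert} V. Bangert -- \emph{Mather sets for twist maps and geodesics on tori}. Dynamics Reported 1 (1988), 1--56.

\bibitem[BCS00]{BCS} D. Bao, S. S. Chern, Z. Shen -- \emph{An introduction to Riemann-Finsler geometry}. Graduate Texts in Mathematics 200, Springer (2000).

\bibitem[BH99]{BH} M. R. Bridson, A. Haefliger -- \emph{Metric spaces of non-positive curvature}. Grundlehren der mathematischen Wissenschaften 319, Springer (1999).

\bibitem[CX08]{CX} J. Cao, F. Xavier -- \emph{A closing lemma for flat strips in compact surfaces of non-positive curvature}. Unpublished preprint (2008).

\bibitem[Con15]{constantine} D. Constantine -- \emph{Marked length spectrum rigidity in nonpositive curvature with singularities}. arXiv:1507.04970 (2015).

\bibitem[CS14]{CS} Y. Coud\`ene, B. Schapira -- \emph{Generic measures for geodesic flows on nonpositively curved manifolds}. arXiv:1401.5282 (2014).

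\bibitem[Hed32]{hedlund} G. A. Hedlund -- \emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients}. Annals of Mathematics 33 (1932), 719--739.

\bibitem[Mor24]{morse} H. M. Morse -- \emph{A fundamental class of geodesics on any closed surface of genus greater than one}. Transactions of the American Mathematical Society 26 (1924), 25--60.

\bibitem[RH03]{hertz} F. Rodriguez Hertz -- \emph{On the geodesic flow of surfaces of nonpositive curvature}. arXiv:math/0301010 (2003).

\bibitem[Sch14a]{part1} J. P. Schr\"oder -- \emph{Minimal rays on surfaces of genus greater than one}. arXiv:1404.0573 (2014).

\bibitem[Sch14b]{part2} J. P. Schr\"oder -- \emph{Minimal rays on surfaces of genus greater than one -- Part II}. arXiv:1409.1813 (2014).

\bibitem[Sch17]{journal} J. P. Schr\"oder -- \emph{Minimal rays on closed surfaces}. Israel Journal of Mathematics 217 (2017).

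\bibitem[Wu24]{wu} W. Wu -- \emph{On ergodic properties of geodesic flows on uniform visibility manifolds without conjugate points}. arXiv:2405.11635 (2024).

\bibitem[WLW18]{WLW} W. Wu, F. Liu, F. Wang -- \emph{On the ergodicity of geodesic flows on surfaces without focal points}. arXiv:1812.04409 (2018).

\bibitem[Zau62]{zaustinsky} E. M. Zaustinsky -- \emph{Extremals on compact $E$-surfaces}. Transactions of the American Mathematical Society 102 (1962), 433--445.

\end{thebibliography}

\end{document}
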